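\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbf{C}}

\begin{document}

\title[Terao's conjecture and curves of bounded degree]
{On Terao's conjecture for complex line arrangements with most lines dual to a curve of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Terao's conjecture for every large complex line arrangement in which a fixed proportion, greater than one half, of the lines are dual to points of a curve of bounded degree, unless the arrangement is triangular. This applies, for instance, when boundedly many pencils contain such a proportion of the lines. The result follows from a structure theorem for the free arrangements of this kind.
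\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an arrangement of $d$ lines in $\PP^2=\PP^2(\C)$, and let $\A^*$ be the corresponding set of $d$ points in the dual plane. Denote by $m_p$ the multiplicity of an intersection point $p$. For any line $L$, let $n_L$ be the number of points in which $L$ meets the lines of $\A\setminus\{L\}$. The arrangement is \emph{free}, with exponents $d_1\le d_2$, if its bundle of logarithmic vector fields, normalized as in \cite{AD}, is $\mathcal O(-d_1)\oplus\mathcal O(-d_2)$. We say that \emph{Terao's conjecture holds} for a free arrangement $\A$ if every complex arrangement with the same intersection lattice is free, see \cite[Conjecture 4.138]{OT}. Following \cite{MV}, we call $\A$ \emph{triangular} if it is contained in three pencils with non-collinear centers.

The conjecture is known for $d\le14$ by Barakat and K\"uhne \cite{BK}, and for $d\le20$ by Anghel and Stan \cite{AS}. For unbounded $d$ the known criteria ask for one special point or line, such as a point of multiplicity at least $d_1$, see \cite{FV,D}, or a line $H\in\A$ with $n_H\in\{d_1+1,d_2+1\}$, see \cite{A2}. Abe and Dimca \cite[Theorem 1.5]{AD} obtained a weak form of the conjecture when some line has $n_H\le4$. On the negative side, Tsujie \cite{Ts} disproved the conjecture over $\mathbb F_{121}$, and Anghel, Anghel and Stan \cite{AAS} showed with triangular arrangements that the lattice does not determine the generic splitting type over $\C$.

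Our first main result is the following. The curve in it may be reducible or singular.

\begin{thm}\label{thm1}
For every $k\ge1$ and $\varepsilon>0$ there is a number $d_0$ with the following property. Let $\A$ be a free arrangement of $d\ge d_0$ lines, such that at least $(\frac12+\varepsilon)d$ points of $\A^*$ lie on a curve of degree at most $k$. If $\A$ is not triangular, then Terao's conjecture holds for $\A$.
\end{thm}

When the curve is a union of lines the hypothesis is combinatorial: some $k$ pencils, in any position, contain $(\frac12+\varepsilon)d$ lines of $\A$. Nothing is assumed about the other lines. A very special case is that of a line $H\in\A$ with $n_H\le k$.

Theorem \ref{thm1} comes from a structure theorem. Call $H\in\A$ \emph{rigid} if, for every arrangement $\A'$ with the same lattice, an automorphism of the field $\C$ followed by a projectivity carries the intersection points on $H$ to the corresponding points on the corresponding line of $\A'$.

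\begin{thm}\label{thm2}
For every $k\ge1$ and $\varepsilon>0$ there are numbers $d_0$ and $h$ with the following property. If $\A$ is a free arrangement of $d\ge d_0$ lines, and at least $(\frac12+\varepsilon)d$ points of $\A^*$ lie on a curve of degree at most $k$, then one of the following holds.
\begin{enumerate}
\item $\A$ is triangular.
\item Some $H\in\A$ has $n_H\in\{d_1+1,d_2+1\}$.
\item Some $H\in\A$ is rigid and has $n_H\le h$.
\end{enumerate}
\end{thm}

Here is a consequence whose hypotheses involve only multiplicities.

\begin{cor}\label{cor1}
For every $\varepsilon>0$ there are $c>0$ and $d_0$ such that Terao's conjecture holds for every free, non-triangular arrangement of $d\ge d_0$ lines having at most $cd^2$ points of multiplicity $\ge4$ and no point of multiplicity $>(\frac12-\varepsilon)d$.
\end{cor}

These results fall short of the full conjecture. We do not treat triangular arrangements, nor arrangements whose dual points are mostly spread off all curves of small degree, and we give no value for $d_0$.

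The idea is that in a counterexample every line has fewer than $d/2$ intersection points, so every point of $\A^*$ is in many collinear triples. Passing from collinear triples to cubic curves, and then to additive combinatorics, is a strategy of Elekes and Szab\'o \cite{ES} and of Green and Tao \cite{GT}. Here many cubics and many group structures can be present at once. The main work is to sort them out by means of the two constants supplied by freeness, namely $n_H\le d/2$ and $d_1d_2\le d^2/4$.

In \S2 we collect the tools. In \S3 we show that, up to $o(d)$ points, $\A^*$ has one of five shapes. In \S4 we treat the shape made of concurrent lines, and in \S5 the four others. In \S6 we deduce the results stated above.

\section{Preliminaries}

We begin with arrangements. Put $b_2(\A)=\sum_p(m_p-1)-(d-1)$ and $\chi(\A;t)=t^2-(d-1)t+b_2(\A)$. For each $H\in\A$ one has $b_2(\A)=\sum_{p\notin H}(m_p-1)$. If $\A$ is free, then $\chi(\A;t)=(t-d_1)(t-d_2)$, see \cite{OT}. The Ziegler restriction onto $H\in\A$ consists of the intersection points $p\in H$ with multiplicities $m_p-1$. Its exponents $e_1\le e_2$ have sum $d-1$.

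\begin{thm}[Abe, \cite{A2}]\label{abe}
If $\chi(\A;n_H-1)=0$ for some $H\in\A$, then $\A$ is free. If $\A$ is free, then each $H\in\A$ has $n_H\le d_1+1$ or $n_H=d_2+1$, and each line $L\notin\A$ has $n_L\ge d_1+1$.
\end{thm}

\begin{thm}[Yoshinaga \cite{Y}; Abe {\cite[Theorem 1.6]{A1}}]\label{yosh}
One has $b_2(\A)\ge e_1e_2$, with equality if and only if $\A$ is free. If $n_H\ge3$ and $m_p-1\le(d-1)/2$ for all $p\in H$, then $e_2-e_1\le n_H-2$.
\end{thm}

Write $x_+=\max(x,0)$.

\begin{cor}\label{affine}
Consider $n$ lines in $\C^2$ having $h$ directions, the largest parallel class having $n_1$ lines. Then, summing over the points of $\C^2$,
$$4\sum_p(m_p-1)\ge n^2-(2n_1-n)_+^2-h^2 .$$
\end{cor}

\begin{proof}
The points on the largest class contribute $n_1(n-n_1)$ to the sum, which suffices if $2n_1\ge n$. Otherwise apply Theorem \ref{yosh} to the line at infinity.
\end{proof}

Next come four results of incidence geometry over $\C$.

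\begin{thm}\label{inc}
\begin{enumerate}
\item {\rm(\cite{To})} The number of lines containing at least $r\ge2$ of $n$ given points is $O(n^2/r^3+n/r)$.
\item {\rm(\cite{SSZ})} Let $X\subset\C$, $|X|\le n$. The number of irreducible curves of degree $\le k$ in $\C^2$ containing at least $cn$ points of $X\times X$ is $O_{k,c}(n^{3/2})$, for $n$ large in terms of $k$ and $c$.
\item {\rm(\cite[Theorem 6.1]{RSZ})} Let $C_1,C_2,C_3$ be irreducible plane curves of degree $\le k$, not necessarily distinct, whose union is neither a line nor a cubic. Let $X_i\subset C_i$ be sets of at most $n$ points, avoiding the intersection points of distinct curves. Then $X_1\times X_2\times X_3$ contains $O_k(n^{11/6})$ triples of distinct collinear points.
\item {\rm(\cite[Theorem 1]{PRRW})} Let $F$ be a set of $n$ invertible maps $x\mapsto ax+b$, with at most $m$ of the points $(a,b)$ on any line. Then $g_1^{-1}g_2=g_3^{-1}g_4$ has $O(m^{1/2}n^{5/2}+mn^2)$ solutions in $F^4$.
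\end{enumerate}
\end{thm}

Part (2) follows from the bound $O(m^{s/(2s-1)+\eta}N^{(2s-2)/(2s-1)}+m+N)$ of \cite{SSZ} for the incidences between $m$ points and $N$ curves with $s$ degrees of freedom, taking $s=k^2+1$ and $\eta$ small. Summing (1) over dyadic ranges of $r$ shows that the lines containing between $r_1$ and $r_2$ of $n$ points carry
\begin{equation}\label{pairs}
O(n^2/r_1+nr_2)\quad\text{pairs of points.}
\end{equation}

To avoid a hierarchy of constants we use ultraproducts, along a fixed non-principal ultrafilter. An \emph{internal} object is an ultraproduct of ordinary ones, and $\CC$ is the ultrapower of $\C$. Curves over $\CC$ always have standard degree. We write $u=O(v)$ if $u/v$ is bounded by a standard number, $u=o(v)$ if $u/v$ is infinitesimal, and $u\asymp v$ if $u=O(v)$ and $v=O(u)$. The letter $c$ denotes standard positive constants. A countable internal set is finite.

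For internal finite subsets of an abelian group, write $X\sim Y$ if $|X|\asymp|Y|\asymp|X-Y|$. We use the following facts from \cite[Chapters 2, 3 and 5]{TV}.
\begin{itemize}
\item On the sets with $X\sim X$, the relation $\sim$ is an equivalence relation. It is unaffected by translation, by change of sign and by passing to a subset of comparable size. If $X\sim Y$, then $X+Y\sim X$, and finitely many translates of $Y-Y$ cover $X$ (Pl\"unnecke, Ruzsa).
\item If $X,Y,Z$ have size $O(n)$ and $x+y\in Z$ for $cn^2$ pairs $(x,y)\in X\times Y$, then $X'\sim Y'$ for some $X'\subset X$ and $Y'\subset Y$ of size $\asymp n$ (Balog, Szemer\'edi, Gowers).
\item In a torsion-free group, a set $X\sim X$ lies in a generalized arithmetic progression of standard rank and size $O(|X|)$ (Freiman). A progression that is not proper lies in one of smaller rank and comparable size.
\end{itemize}

The next two lemmas are forms of arguments of Konyagin and \L aba \cite{KL} and of Fournier \cite{F}.

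\begin{lem}\label{field}
Let $M\subset\CC$ be internal, with $|M|$ unbounded and $M\sim M$. Then
$$K(M)=\{\lambda\in\CC: |M+\lambda M|=O(|M|)\}$$
is a finite extension of $\Q$.
\end{lem}

\begin{proof}
A nonzero $\lambda$ is in $K(M)$ exactly when $\lambda M\sim M$, so $K(M)$ is a field. Choose a progression $Q=\{\sum a_iv_i:|a_i|\le N_i\}\sim M$ of minimal rank, with $N_1=\max N_i$. By minimality, sums $\sum a_iv_i$ with $a_i=O(N_i)$ determine their coefficients. Let $V$ be the set of those $v$ for which $\{v,2v,\dots,N_1v\}$ is covered by finitely many translates of $Q$. Then $K(M)v_1\subset V$, so it is enough to show that $V\subset\sum\Q v_i$.

Let $0\ne v\in V$. By the pigeonhole principle there is a standard $q\ge1$ with $qv=\sum a_iv_i$ and $\rho:=\max|a_i|/N_i\le2$. If $\rho N_1$ is bounded, then all $a_i$ are standard and we are done. Otherwise $n=\lceil3/\rho\rceil$ is $o(N_1)$, and $3\le n\rho\le5$. No two of the elements $snqv$, for standard $s\ge1$, then differ by an element of $Q-Q$. This contradicts $v\in V$.
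\end{proof}

\begin{lem}\label{coset}
Let $X,Y,Z$ be internal subsets of an abelian group, each of size $(1+o(1))N$ with $N$ unbounded. Suppose that $x+y\in Z$ for all but $o(N^2)$ pairs $(x,y)\in X\times Y$. Then $X,Y,Z$ differ by $o(N)$ elements from cosets $x_0+G$, $y_0+G$, $x_0+y_0+G$ of an internal finite subgroup $G$.
\end{lem}

\begin{proof}
Put $\|g\|=|(X+g)\triangle X|$. For all but $o(N)$ elements $y\in Y$ we have $|(X+y)\triangle Z|=o(N)$. Subtracting one such element $y_0$ from the others gives an internal set $G_0$ of $(1-o(1))N$ elements with $\|g\|=o(N)$. Since $\sum_g|(X+g)\cap X|=|X|^2$, only $o(N)$ further elements have $\|g\|\le N$. If $\|g\|\le N/2$, then $g+G_0$ therefore meets $G_0$, and so $\|g\|=o(N)$. Thus $G=\{g:\|g\|\le N/2\}$ is a group of order $(1+o(1))N$. Finally $\sum_{g\in G}|(X+g)\cap X|=(1+o(1))N^2$ shows that one coset of $G$ contains all but $o(N)$ elements of $X$.
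\end{proof}

\section{The five shapes}

Throughout \S\S3--5, $\A$ is an internal free arrangement with $d$ unbounded and $n_H\le d_1$ for all $H\in\A$. Put $P=\A^*$. For a point $z$ of the dual plane, let $n(z)$ be the number of lines joining $z$ to $P\setminus\{z\}$; this is $n_L$ for the line $L$ dual to $z$. By assumption and by Theorem \ref{abe},
\begin{equation}\label{nz}
n(z)\le d_1\le\tfrac{d-1}2\ \text{ for }z\in P,\qquad n(z)>d_1\ \text{ for }z\notin P.
\end{equation}
The arrangement is not a pencil, since a pencil has $d_1=0$. Projecting from a point of $P$ off a given line, and using $d_1d_2\le d^2/4$, we get
\begin{equation}\label{b2}
|P\cap L|\le d_1\ \text{ for each line }L,\qquad \sum_L(|P\cap L|-1)_+\le\tfrac14d^2+d.
\end{equation}

Let $\mu$ be the Loeb probability measure on $P$. It is countably additive, and it gives an internal set $X$ the standard part of $|X|/d$. Every measurable set contains internal sets of nearly the same measure, and differs from some internal set by a null set. The \emph{weight} of a curve $C$ is $w(C)=\mu(P\cap C)$. A \emph{component} is an irreducible curve of positive weight. There are countably many components, and lines have weight at most $\frac12$. \emph{We assume that some curve has weight greater than $\frac12$.}

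\begin{prop}\label{all}
The components have total weight $1$.
\end{prop}

\begin{proof}
Let $Z$ be a curve with $w(Z)>\frac12$. If the claim fails, there is an internal set $F\subset P\setminus Z$ of positive measure which meets every curve in a null set. By \eqref{nz}, each $z\in F$ is collinear with $cd$ pairs of distinct points of $P\cap Z$. After shrinking $F$, we may take these pairs in $C_1\times C_2$, for fixed irreducible curves $C_1,C_2\subset Z$ with $\deg C_1\ge\deg C_2$. These curves are not one and the same line. By the Cauchy--Schwarz inequality, for a positive proportion of the pairs $(z,z')\in F^2$ the curve
$$T_{z,z'}=\{(x,y,x')\in C_1\times C_2\times C_1:\ x\ne y\ne x',\ z\in xy,\ z'\in x'y\}$$
contains $cd$ points of $P^3$. Call these pairs rich.

Suppose first that $C_1$ and $C_2$ are lines. Here we follow Elekes \cite{E}. In the original plane, take the two pencils to be the vertical and the horizontal lines. Then each $z\in F$ is the graph of an invertible affine map $g_z$, whose coefficients are affine coordinates of the point $z$. For a rich pair, $g_{z'}^{-1}g_z$ sends $cd$ points of $P\cap C_1$ into $P\cap C_1$. By Theorem \ref{inc}(1) only $O(d)$ affine maps do this. Hence $g_1^{-1}g_2=g_3^{-1}g_4$ has $cd^3$ solutions in $F$. By Theorem \ref{inc}(4) a line contains $cd$ points of $F$, a contradiction.

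Now let $\deg C_1\ge2$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{J}, the preimage of a general line under a dominant morphism from an irreducible variety to a projective plane is irreducible. Apply this first to $(x,y)\mapsto xy$, and then, on the product of the resulting curve with $C_1$, to $(x,y,x')\mapsto x'y$. It follows that $T_{z,z'}$ is irreducible for $(z,z')$ in a dense Zariski open set, hence for almost all pairs in $F^2$. Let $\Sigma_{z,z'}\subset C_1\times C_1$ be the closure of its image. For general $(z,z')$ this is an irreducible curve of bounded degree, different from the diagonal. It contains $(x,x)$ for every $x\in C_1\cap zz'$, and there are at least two such $x$. So $\Sigma_{z,z'}$ determines the line $zz'$ up to boundedly many choices.

Project $C_1$ to a coordinate line and apply Theorem \ref{inc}(2). The general rich pairs give only $O(d^{3/2})$ curves $\Sigma_{z,z'}$. Thus $cd^2$ pairs of points of $F$ lie on $O(d^{3/2})$ lines. Those of these lines which contain at most $d^{1/8}$ points of $F$ carry $o(d^2)$ pairs. So do the others, by \eqref{pairs}, because each contains $o(d)$ points of $F$. This is again a contradiction.
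\end{proof}

Let $C$ be a line or a smooth conic, and let $\Phi\subset C$ consist of one or two points. The identity and the automorphisms of $C$ with fixed set $\Phi$ form a group $G_\Phi$, which is the additive or the multiplicative group. It acts simply transitively on $C\setminus\Phi$. Call an internal set $X\subset C\setminus\Phi$ \emph{$\Phi$-structured} if $|X|\asymp d$ and $X\sim X$ in this group.

\begin{lem}\label{disjoint}
If $\Phi\ne\Phi'$, then a $\Phi$-structured set and a $\Phi'$-structured set have $o(d)$ common points.
\end{lem}

\begin{proof}
Otherwise some set $X$ is structured in both ways. Fix $x_0\in X$, and consider the $g\in G_\Phi$ and $g'\in G_{\Phi'}$ which send $x_0$ into $X$. All the sets $gX$ and $g'X$ lie in one set of size $O(d)$. Since $G_\Phi\cap G_{\Phi'}$ is trivial, the $|X|^2$ M\"obius maps $g'g^{-1}$ are distinct, and each sends $gX$ onto $g'X$. Their graphs contradict Theorem \ref{inc}(2).
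\end{proof}

Let $S(C,\Phi)$ be a countable union of $\Phi$-structured subsets of $P\cap C$ of the largest possible measure. It contains every such subset up to a null set. We call the nonempty sets $S(C,\Phi)$ \emph{classes}. By Lemma \ref{disjoint}, distinct classes are disjoint up to null sets, so there are countably many of them.

\begin{lem}\label{triples}
Let $C_1,C_2,C_3$ be components. Consider the triples of distinct points $x_i\in P\cap C_i$ lying on a line other than the $C_i$. If $D=C_1\cup C_2\cup C_3$ is not a cubic, there are $o(d^2)$ of them. If $D$ is a reducible cubic, all but a null set of them, with the counting measure divided by $d^2$, satisfy $x_i\in S(C_i,C_i\cap\operatorname{Sing}D)$ for $i=1,2,3$.
\end{lem}

\begin{proof}
Each point is in $O(d)$ such triples, so null sets of points may be discarded. The first claim is then Theorem \ref{inc}(3). On a reducible cubic, collinearity reads $x_1+x_2+x_3=0$ in the groups $G_{\Phi_i}$, $\Phi_i=C_i\cap\operatorname{Sing}D$, after suitable identifications. If the second claim failed for $i=1$, say, then $cd^2$ triples would have $x_1$ in an internal set disjoint from $S(C_1,\Phi_1)$. By the Balog--Szemer\'edi--Gowers theorem this set would contain a $\Phi_1$-structured set, which is impossible.
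\end{proof}

\begin{prop}\label{shapes}
The components form one of the following configurations.
\begin{enumerate}
\item[(A)] Three or more concurrent lines.
\item[(B)] Two lines, each of weight $\frac12$.
\item[(C)] Three non-concurrent lines.
\item[(D)] A smooth conic $C$ and a line $L$, where $S(C,C\cap L)$ and $S(L,C\cap L)$ have measure $\frac12$.
\item[(E)] A line $L$ and three lines $L_i=Ov_i$, where $O\notin L$ and $v_1,v_2,v_3\in L$. The six classes $S(L_i,\{O,v_i\})$ and $S(L,\{v_i,v_j\})$ have measure $\frac16$.
\end{enumerate}
\end{prop}

\begin{proof}
For $z\in P$ and $Y\subset P\setminus\{z\}$, the number $n(z)$ is at least $|Y|$ minus the number of pairs in $Y$ that are collinear with $z$. For almost all $z$ these pairs are described by Lemma \ref{triples}. We apply this to sets $Y$ contained in finitely many components, pass to the limit by Proposition \ref{all}, and compare with $n(z)\le d/2$.

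\emph{Step 1: components that are not lines.} For a component of degree at least $4$ we get $\frac12\ge1$. For a cubic $C$ we get $\frac12\ge1-w(C)/2$, so $w(C)=1$. Since no four points of $C$ are collinear, the sum in \eqref{b2} is then at least $(\frac13-o(1))d^2$, which is too large. For a conic $C$, almost every $z\in P\cap C$ lies in at most one class $S(C,\Phi)$, and $\Phi$ determines the line $L$ with $C\cap L=\Phi$. We get
$$\tfrac12\ge1-\min\bigl(\mu(S(C,\Phi)),\mu(S(L,\Phi))\bigr),$$
which is (D). From now on all components are lines. We may assume that they are not concurrent, since otherwise we have (A) or (B).

\emph{Step 2: the inequality for a multiplicative class.} For distinct points $i,j$ of the plane, write $S_{ij}=S(ij,\{i,j\})$ and $w_{ij}=\mu(S_{ij})$. For almost all $z\in S_{ij}$, almost all pairs off the line $ij$ that are collinear with $z$ lie in sets $S_{il}\times S_{jl}$. So $w_{ij}>0$ implies
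\begin{equation}\label{mult}
w(ij)+\sum_{l\notin ij}\min(w_{il},w_{jl})\ge\tfrac12 .
\end{equation}

\emph{Step 3: additive classes.} Call a point $O$ active if $S(L,\{O\})$ is nonempty for at least three lines $L$. We show that there is no active point. Suppose $O$ is one. Let $W$ be the total measure of these classes, and let $y_1\ge y_2\ge y_3$ be the three largest measures, attained on $L_1,L_2,L_3$. Put $N_i=w(L_i)-y_i$, and let $N^*>0$ be the total weight of the lines missing $O$. For $z\in S(L_i,\{O\})$, take for $Y$ the points lying neither on $L_i$ nor in a class $S(L,\{O\})$, together with the largest such class off $L_i$. This gives
$$\tfrac12\ge1-W-N_i+\max_{j\ne i}y_j .$$
Adding these inequalities and using $N_1+N_2+N_3\le1-W-N^*$, we find
\begin{equation}\label{add}
2W\ge\tfrac12+N^*+2y_1 .
\end{equation}
If there were a second active point, with numbers $W'$ and $y_1'$, then $N^*\ge W'-y_1'$, and symmetrically. Adding the two inequalities \eqref{add} would give $W+W'>1$. So $O$ is the only active point.

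Let $L^*$ be a component missing $O$. For almost all $z\in P\cap L^*$, almost all pairs off $L^*$ collinear with $z$ are now of the kind counted in \eqref{mult}. They are therefore at most half as numerous as the points lying neither on $L^*$ nor in a class $S(L,\{O\})$. Hence
$$w(L^*)+\tfrac12(1-W-w(L^*))\ge\tfrac12,$$
that is, $w(L^*)\ge W$. Now $N^*\ge W$, and \eqref{add} gives $w(L^*)\ge W>\frac12$, a contradiction.

\emph{Step 4: light lines.} Let $L$ be a component of weight $x<\frac12$. By Step 3, almost every point of $P\cap L$ lies in a class $S_{ij}$. Fix one such class, and let $s$ be the sum in \eqref{mult}. For each $l\notin L$, mark a part of measure $\min(w_{il},w_{jl})$ in each of $S_{il}$ and $S_{jl}$. The unmarked points off $L$ have measure
$$u=1-x-2s\le x .$$
There are two cases.

\emph{Case 1: only one point $l$ contributes to $s$.} Then $w_{il},w_{jl}\ge\frac12-x$.

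\emph{Case 2: two points $p,q$ contribute to $s$.} After exchanging $i$ and $j$ if necessary, the lines $ip$ and $iq$ are distinct. Let $u_1$ be the unmarked measure on these two lines, and $u_2$ that in $S_{jp}\cup S_{jq}$. Then $w(ip)+w(iq)\le s+u_1$. Let $f_p$ be the total measure of the classes $S_{pl}$ with $l\notin ip$ and $l\ne j$. These classes are unmarked, lie off $L\cup ip\cup iq$, and differ from $S_{jp}$ and $S_{jq}$. So $f_p\le u-u_1-u_2$, and the same holds for the analogous number $f_q$. Adding \eqref{mult} for $S_{ip}$ and for $S_{iq}$ gives
\begin{align*}
1&\le w(ip)+w(iq)+\min(w_{ij},w_{jp})+\min(w_{ij},w_{jq})+f_p+f_q\\
&\le(s+u_1)+2x+2(u-u_1-u_2).
\end{align*}
Since $1=x+2s+u$, this says that
\begin{equation}\label{case2}
s+u_1+2u_2\le x+u\le2x .
\end{equation}
As $s\ge\frac12-x$, Case 2 forces $x\ge\frac16$.

A line of weight less than $\frac16$ is therefore in Case 1, with $w_{il},w_{jl}>\frac13$. At most two classes are so large, and they determine the line. So the number of components is finite.

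\emph{Step 5: the lightest line.} Take $L$ of minimal weight $x\le\frac13$.

In Case 2 we have $2x\le w(ip)+w(iq)\le s+u_1$, so all the inequalities leading to \eqref{case2} are equalities. In particular $u=x$, $u_2=0$, $w_{ij}=x$ and $w_{jp},w_{jq}\ge x$. Since $u_2=0$, it follows that $s\ge2x$. Hence $s=2x$, $u_1=0$ and $x=\frac16$. Finally $f_p=f_q=u$ gives $w_{pq}=\frac16$. Thus the six pairs among $i,j,p,q$ carry classes of measure $\frac16$. If $j,p,q$ are collinear, we have (E) with $O=i$. Otherwise there are six lines. Up to $o(d^2)$, they give $\frac{15}{36}d^2$ pairs of points on different lines and, by Lemma \ref{triples}, at most $\frac4{36}d^2$ collinear triples of such points. Since $m-1\ge\binom m2-\binom m3$ for $m\ge1$, the sum in \eqref{b2} is at least $(\frac{11}{36}-o(1))d^2$, a contradiction.

In Case 1 we have (C), unless there is a component $L^*$ besides $L$, $il$ and $jl$. Such a line is unmarked, so $w(L^*)=u=x$. Thus the points off $L\cup L^*$ lie, up to a null set, in $S_{il}\cup S_{jl}$, and $w(il)=\frac12-x\ge x$. Apply Step 4 to $L^*$, which also has minimal weight. Case 2 has been dealt with. In Case 1 there are classes $S_{ac}$ and $S_{bc}$ off $L^*$, of measure at least $\frac12-x\ge x$, with $L^*=ab$. The only candidates are $S_{ij},S_{il},S_{jl}$. This makes $L^*$ a side of the triangle $ijl$, a contradiction.
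\end{proof}

\section{Concurrent lines}

\begin{prop}\label{conc}
In case {\rm(A)}, the common point of the components is dual to a line $H\in\A$ with $n_H$ bounded. For every internal arrangement $\A'$ with the same lattice, the intersection points on $H$ and on the corresponding line of $\A'$ are, in suitable coordinates, the images of one subset of $\PP^1(K)$ under two embeddings of a number field $K$.
\end{prop}

\begin{proof}
The common point $O$ has $n(O)=o(d)$ by Proposition \ref{all}, while $d_1\ge cd$ by \eqref{b2}. So $O\in P$ by \eqref{nz}. Send $H$ and the corresponding line of $\A'$ to infinity.

We study both arrangements at once, over the ring $R=\CC\times\CC$. For each direction $i$, that is, each intersection point on $H$, choose a linear form in each of the two affine planes, and view the pair as $\alpha_i\in R^2$. The lines of direction $i$ are given by $\alpha_i=a$, where $a$ runs over a set $A_i\subset R$ on which both projections $R\to\CC$ are injective. Three distinct directions satisfy a relation
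\begin{equation}\label{rel}
c_i\alpha_i+c_j\alpha_j+c_l\alpha_l=0,\qquad c_i,c_j,c_l\in R^\times .
\end{equation}
Because the lattices agree, three lines with these directions are concurrent if and only if $c_ia_i+c_ja_j+c_la_l=0$. Put $w_i=\mu(A_i)$. Then $\sum w_i=1$, all $w_i\le\frac12$, and at least three $w_i$ are positive.

\emph{Step 1: blocks.} Call an internal set $M\subset R$ structured if both projections are injective on it, $|M|\asymp d$ and $M\sim M$. Define $K(M)\subset R$ as in Lemma \ref{field}. If exactly one coordinate of $\lambda$ is zero, then $|M+\lambda M|=|M|^2$. So the nonzero elements of $K(M)$ are the units $\lambda$ with $\lambda M\sim M$. Hence $K(M)$ is a field, and it is a number field by Lemma \ref{field} applied to one projection of $M$.

For each $\sim$-class of structured subsets of $A_i$, form a countable union $\beta$ of its members of the largest possible measure $w_\beta$, and choose a member $M_\beta$. We call $\beta$ a \emph{block} of direction $i$. Distinct blocks are disjoint up to null sets. If the rest of $A_i$ has positive measure, we count it as one more block and call it inert. It has no structured subset. There are countably many blocks, and $\sum w_\beta=1$.

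Three non-inert blocks $\beta,\gamma,\delta$ of distinct directions $i,j,l$ are \emph{linked} if $c_iM_\beta\sim c_jM_\gamma\sim c_lM_\delta$, in the notation of \eqref{rel}. By the Balog--Szemer\'edi--Gowers theorem, internal subsets of three blocks which are not linked give only $o(d^2)$ concurrent triples in the affine plane.

\emph{Step 2: flats.} For blocks $\beta,\gamma$ of distinct directions $i,j$, let their \emph{flat} consist of $\beta$, $\gamma$ and all blocks linked with these two. Suppose that it has a third member. After rescaling $\alpha_i$ and $\alpha_j$, we have $M_\beta\sim M_\gamma\sim M$ for one set $M$. Rescale every other form to $\alpha_l=\alpha_i+\lambda_l\alpha_j$. A block $\delta$ of direction $l$ then belongs to the flat if and only if
\begin{equation}\label{flat}
\lambda_l\in K(M)\quad\text{and}\quad M_\delta\sim M .
\end{equation}
Hence a flat has at most one block of each direction. Any three of its members are linked, because their relation \eqref{rel} can be taken with coefficients in $K(M)$. It follows that two blocks of distinct directions lie in exactly one flat.

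For a flat $\pi$, let $w_\pi$ be the sum and $m_\pi$ the maximum of the measures of its blocks. Take disjoint internal subsets of finitely many blocks. In the resulting affine arrangement, all but $o(d^2)$ intersection points involve the blocks of a single flat, and the multiplicities are bounded. Apply Corollary \ref{affine} to each flat, use $b_2(\A)\le d^2/4$, and pass to the limit. We obtain
\begin{equation}\label{upper}
\sum_\pi\bigl(w_\pi^2-(2m_\pi-w_\pi)_+^2\bigr)\le1 .
\end{equation}

\emph{Step 3: equality.} The directions can be split into three groups, each of measure at most $\frac12$. Indeed, list them, and take the longest initial segment of measure at most $\frac12$, the next direction, and the rest. The three measures are the sides of a possibly degenerate triangle. So there are standard complex numbers $\zeta_i$ with
$$|\zeta_i|=1,\qquad\sum w_i\zeta_i=0 .$$
Put $\zeta_\beta=\zeta_i$ for a block of direction $i$, and $z_\pi=\sum_{\beta\in\pi}w_\beta\zeta_\beta$. Grouping the pairs of blocks by flats gives
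$$1=\sum_{\{\beta,\gamma\}}w_\beta w_\gamma|\zeta_\beta-\zeta_\gamma|^2=\sum_\pi\bigl(w_\pi^2-|z_\pi|^2\bigr).$$
The triangle inequality gives $|z_\pi|\ge(2m_\pi-w_\pi)_+$, and by \eqref{upper} equality holds for every flat. So either $z_\pi=0$, or $\pi$ has a dominant block $\gamma$, with $2w_\gamma>w_\pi$ and $\zeta_\delta=-\zeta_\gamma$ for all other $\delta\in\pi$.

\emph{Step 4: there is only one flat.} Fix a block $\beta$ of direction $i$. For a flat $\pi\ni\beta$, put $e_\pi=w_\beta-\operatorname{Re}(z_\pi/\zeta_i)$. The flats through $\beta$ partition the blocks of the other directions, so
\begin{equation}\label{esum}
\sum_{\pi\ni\beta}e_\pi=-\sum_{j\ne i}w_j\operatorname{Re}(\zeta_j/\zeta_i)=w_i .
\end{equation}
By Step 3, $e_\pi\ge w_\beta$ unless $\beta$ is dominant in $\pi$, and in that case $e_\pi=w_\pi-w_\beta>0$.

Among three directions of positive measure there are two, $i$ and $j$, with $\zeta_i\ne-\zeta_j$. Let $r_i$ and $r_j$ be their numbers of blocks. A block $\beta$ of direction $i$ lies in $r_j$ flats containing a block of direction $j$, and is dominant in none of them. So \eqref{esum} gives $r_jw_\beta\le w_i$. Thus $r_j$ is finite, and so is $r_i$ by symmetry. Summing over $\beta$ gives $r_j\le r_i$, and symmetry gives equality throughout. Consequently \emph{every} flat with a block of direction $i$ also has a block of direction $j$.

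Take a block $\delta$ of a third direction $l$. For each $\beta$ of direction $i$, the flat of $\beta$ and $\delta$ contains a linked triple of directions $i,j,l$. Hence $c_iM_\beta\sim c_lM_\delta$, with $c_i,c_l$ as in \eqref{rel}. This determines $\beta$, so $r_i=r_j=1$. There is then just one flat through $\beta$, and it contains every block.

\emph{Step 5: all directions.} By \eqref{flat}, we may assume that every $M_\beta$ is equivalent to one set $M$, and that, in a suitable basis, the forms $\alpha_i$ with $w_i>0$ have coordinates in $K=K(M)$. Let $l$ be a direction with $w_l=0$, and let $H_1\in\A$ have this direction. Choose finitely many structured subsets of blocks, of total measure greater than $\frac12$. Since $n_{H_1}\le d/2$, two of them, $X\subset A_i$ and $Y\subset A_j$ with $i\ne j$, give $cd$ pairs of lines meeting on $H_1$. Write $\alpha_l=\lambda\alpha_i+\lambda'\alpha_j$. Then $\lambda X$ has $cd$ elements in common with a translate of $-\lambda'Y$. So $\lambda M\sim\lambda'M$, and $\lambda/\lambda'\in K$.

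All directions therefore lie in the countable set $\PP^1(K)$. They form an internal set, so they are finite in number. The two projections $R\to\CC$ give the required embeddings of $K$.
\end{proof}

\section{The other four shapes}

In each of these cases we have to control all the remaining $o(d)$ lines.

\begin{prop}\label{two}
In case {\rm(B)}, either $\A$ is triangular, or it contains a rigid line $H$ with $n_H\le4$.
\end{prop}

\begin{proof}
Send the line $H$ joining the centers of the two pencils to infinity. Apart from $H$, the arrangement consists of lines $x=a$ with $a\in A$, lines $y=b$ with $b\in B$, and the graphs of a set $\Gamma$ of $r=o(d)$ invertible affine maps. We may assume $r\ge1$. For $g\in\Gamma$, \eqref{nz} gives $2|gA\cup B|\le d-1\le|A|+|B|+r$, that is, $|gA\triangle B|\le r$.

Put $N=|A|$ and $\|g\|=|gA\triangle A|$. Then $\|gg'\|\le\|g\|+\|g'\|$ and $\|g^{-1}\|=\|g\|$. Fix $g_0\in\Gamma$ and let $T=g_0^{-1}\Gamma$, so that $\|t\|\le2r$ for $t\in T$. We claim that \emph{if the elements of $T$ do not all commute, then their slopes are $\pm1$.}

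Let $m$ be the number of slopes occurring in $T$. Let $D$ and $E$ be the sets of translations $g$ with $\|g\|\le8r$ and $\|g\|\le N/4$ respectively, viewed as subsets of $\CC$. The set $D$ contains $0$, a nontrivial commutator, and the quotients of elements of $T$ with equal slopes. So $|D|\ge\max(2,r/m)$. Composing elements of $T$ with elements of $E$ gives at least $m|E|$ maps with $\|g\|\le N/2$. Their graphs have at least $3N/4$ points in $A\times A$, so $m|E|=O(N)$ by Theorem \ref{inc}(1).

The number $J=\lfloor N/(100r)\rfloor$ is unbounded. Let $M$ be the sum of $J$ copies of $D$. Then $|M|\ge J(|D|-1)$, and so
\begin{equation}\label{E}
|E|=O(J|D|)=O(|M|).
\end{equation}
Let $\lambda$ be the slope of some $t\in T$. Conjugation by $t^s$ multiplies a translation by $\lambda^s$, and increases $\|\cdot\|$ by at most $4rs$. Hence $M+\lambda^sM\subset E$ for every standard $s\ge0$. By \eqref{E} and Lemma \ref{field}, the internal set $\{\xi:|M+\xi M|\le|E|\}$ is countable, hence finite. So $\lambda$ is a root of unity.

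If $\lambda\ne\pm1$, then $X=D\cup\lambda D$ does not lie on a real line. Its convex hull has a triangulation with vertex set $X$ and at least $|X|-2$ triangles. The $J$-fold dilate of each triangle has in its interior $\binom{J-1}2$ sums of $J$ elements of $X$. All these sums lie in $E$. So $|E|\ge cJ^2|D|$, which contradicts \eqref{E}. The claim follows.

If the elements of $T$ commute, then they have a common fixed point or are all translations. In the first case $\A$ is triangular. In the second case $n_H=3$, so $H\in\A$ by \eqref{nz}, and $H$ is rigid.

If they do not commute, then the graphs have no common point in $\PP^2$ and have exactly two slopes $\pm a$. So $n_H=4$ and $H\in\A$. The two centers and the two other points on $H$ form a harmonic quadruple. Our argument for the claim used only the numbers $n_L$ for $L\in\A$, so it applies to every arrangement with the same lattice. Hence $H$ is rigid.
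\end{proof}

We shall use a consequence of Lemma \ref{disjoint}. Let $z$ be any point off two lines $L$ and $L'$. Projection from $z$ carries structured sets to structured sets. Hence it can map a positive measure part of $S(L,\Phi)$ into $S(L',\Phi')$ only if it maps $\Phi$ onto $\Phi'$.

\begin{prop}\label{three}
In case {\rm(C)}, $\A$ is triangular.
\end{prop}

\begin{proof}
Let $S_1,S_2,S_3$ be the sets $S(L,\Phi)$, where $L$ is a side of the triangle and $\Phi$ is its pair of vertices. By Lemma \ref{triples} and \eqref{nz}, a side of weight less than $\frac12$ is filled by its set $S_i$ up to a null set, and then the two other sets $S_j$ have positive measure. At most one side has weight $\frac12$. So $\mu(S_1\cup S_2\cup S_3)>\frac12$.

If $z\in P$ lay off the triangle, projection from $z$ would not match the vertices of any two sides. Then $n(z)/d\ge\mu(S_1\cup S_2\cup S_3)-o(1)$, contradicting \eqref{nz}. So $P$ lies on the triangle.
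\end{proof}

\begin{prop}\label{DE}
Cases {\rm(D)} and {\rm(E)} do not occur.
\end{prop}

\begin{proof}
In both cases $m=|P\cap L|=(\frac12+o(1))d$, and $m\le d_1$ by \eqref{b2}. Put $\Gamma=P\setminus L$. By \eqref{nz},
\begin{equation}\label{most}
\text{for each $z\in\Gamma$, only $o(d)$ lines joining $z$ to $\Gamma$ miss $P\cap L$.}
\end{equation}
We shall show that if a line through two points of $\Gamma$ meets $L$ in $u$, then $n(u)\le(\frac13+o(1))d$. By \eqref{nz} every such $u$ then lies in $P$. Counting the lines through the points of $P\cap L$, we get $\sum_p(m_p-1)=m-1+m(d-m)$. So $b_2(\A)=(m-1)(d-m)$, and $m-1$ is an exponent. This contradicts $m\le d_1$.

\emph{Case} (D). By \eqref{most}, almost all chords of $P\cap C$ meet $L$ in $P$, so Lemma \ref{coset} applies. The additive group has no torsion, hence $L$ is not tangent to $C$. Take $L$ at infinity and $C=\{(s,1/s)\}$, and let $u$ denote the direction of the lines $x+uy=\text{const}$. The chord through $s$ and $t$ has direction $st$. After scaling, $P\cap C$ and $P\cap L$ both differ by $o(d)$ points from the group $U_N$ of $N$-th roots of unity, where $N=(\frac12+o(1))d$.

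The line from $z=(a,b)\in\Gamma$ to the point $s$ has direction
$$u(s)=\frac{s(s-a)}{bs-1}.$$
By \eqref{most}, $u(s)\in U_N$ for almost all $s\in U_N$. An irreducible curve of bounded degree in $(\C^*)^2$ has boundedly many torsion points, unless it is a translate of a subtorus, see \cite{BS}. So $u(s)$ is a monomial. Either $ab=1$ and $u(s)=as$, so that $a\in U_N$, or $z$ is the origin and $u(s)=-s^2$, so that $-1\in U_N$. Thus every line through two points of $\Gamma$ has its direction $u$ in $U_N$. The lines of this direction match almost all points of $\Gamma$ in pairs, so $n(u)\le(\frac14+o(1))d$.

\emph{Case} (E). By \eqref{most} and Lemma \ref{triples}, Lemma \ref{coset} applies to each of the triangles $Ov_iv_j$. So the classes on $L_i$ and on $L$ differ by null sets from cosets $Q_i\subset L_i$ and $Q_{ij}\subset L$ of finite subgroups. The coset $Q_i$ is the same for both triangles containing $L_i$, since two cosets that almost coincide are equal. The line through points of two of the cosets $Q_i,Q_j,Q_{ij}$ meets the third.

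Let $z\in\Gamma\setminus\{O\}$, and choose $i$ with $z\notin L_i$. By \eqref{most}, projection from $z$ maps almost all of $Q_i$ into the three classes on $L$. So it maps $\{O,v_i\}$ onto some $\{v_j,v_i\}$, which means that $z\in L_j$, and it maps almost all of $Q_i$ into $Q_{ij}$. Hence $z\in Q_j$. Therefore $\Gamma\subset\{O\}\cup Q_1\cup Q_2\cup Q_3$. A line through two points of $\Gamma$ meets $L$ in a point $u$ which is some $v_i$ or lies in some $Q_{ij}$. In both cases $n(u)\le(\frac13+o(1))d$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2} and of Corollary \ref{cor1}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose the statement fails for some $k$ and $\varepsilon$. For each integer $s$, choose a counterexample $\A_s$ for $d_0=h=s$. Since (2) fails, Theorem \ref{abe} gives $n_H\le d_1$ for all $H\in\A_s$. So the ultraproduct $\A$ satisfies the assumptions of \S3, and it is not triangular. Propositions \ref{two}, \ref{three} and \ref{DE} exclude the cases (B)--(E) of Proposition \ref{shapes}.

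In case (A), let $H=(H_s)$ be the line of Proposition \ref{conc}. Since $n_H$ is bounded, $H_s$ is not rigid for almost all $s$. Choose arrangements $\A_s'$ that show this, and apply Proposition \ref{conc} to their ultraproduct. The two embeddings of $K$ take standard algebraic values, and they differ by an automorphism of $\C$. This contradicts the choice of $\A_s'$ for almost all $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\A'$ have the same lattice as $\A$. In case (2) of Theorem \ref{thm2}, $\A'$ is free by Theorem \ref{abe}. In case (3), the Ziegler restrictions onto $H$ and onto the corresponding line of $\A'$ differ by a field automorphism and a linear change of coordinates. So they have the same exponents. Since $b_2(\A')=b_2(\A)$, Theorem \ref{yosh} shows that $\A'$ is free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We may assume $\varepsilon<\frac12$. Let $B$ be a large constant, and let $x_1d,\dots,x_kd$ be the multiplicities exceeding $d/B$. Two pencils share at most one line, so $k\le2B$ for large $d$. Let $t_2$ and $t_3$ be the numbers of double and triple points. Freeness gives
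$$t_2+3t_3\le\tfrac32(t_2+2t_3)\le\tfrac32\bigl(\tfrac14d^2+d\bigr).$$
The points of multiplicity between $4$ and $B$ account for at most $cB^2d^2$ pairs of lines. By \eqref{pairs}, those of multiplicity between $B$ and $d/B$ account for $O(d^2/B)$ pairs. Counting all pairs of lines, we get
$$\sum x_i^2\ge\tfrac14-2cB^2-O(1/B)-O(1/d).$$
Choose $B$, then $c$ and $d_0$, so that the right side is at least $\frac14-\varepsilon^2$. Since $x_i\le\frac12-\varepsilon$, it follows that $\sum x_i\ge\frac12+\varepsilon$. So for large $d$ these $k$ pencils contain at least $(\frac12+\frac\varepsilon2)d$ lines, and Theorem \ref{thm1} applies.
\end{proof}

\end{document}
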